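# Riemann–Roch inequalities for all strongly connected digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hujter and Tóthmérész proved a Riemann–Roch inequality for Eulerian digraphs whose two bounds differ by $|E|-2\operatorname{minfas}(G)$. We extend it, with the same canonical divisor, to every strongly connected digraph. We then show that other canonical divisors can do much better. Every strongly connected digraph satisfies an inequality of width less than $t$, the minimum number of chips in a non-terminating game. If its genus $g$ is positive, it also satisfies one of width less than $5g/8$. For Eulerian digraphs this reduces the width to at most $\min\{|E|-2\operatorname{minfas},\operatorname{minfas}\}$, and we prove that this is the correct worst-case order of magnitude in every range. We also narrow the inequality of Amini and Manjunath for reflection invariant lattices by a factor of three, which is optimal.

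## 1. Introduction

### 1.1 Setting

Throughout, $G=(V,E)$ is a strongly connected loopless digraph with $n\ge2$ vertices and $m$ arcs. There are $d(u,v)$ arcs from $u$ to $v$. The out-degree vector is $d^+$, and its largest entry is $\Delta$. The minimum size of a feedback arc set is $\operatorname{minfas}(G)$. The Laplacian is
$$(Lh)(v)=\sum_u d(u,v)h(u)-d^+(v)h(v).$$

A *divisor* is an element of $\mathbb Z^V$, and its degree is the sum of its entries. We identify each vertex with its unit vector, and $\mathbf 1$ is the all-ones vector. Write $f\sim f'$ if $f-f'\in L\mathbb Z^V$. A divisor is *effective* if it is nonnegative, and *winnable* if it is equivalent to an effective divisor. Write $f\succeq f'$ if $f-f'$ is winnable. The Baker–Norine rank is
$$r(f)=\min\{\deg e:\ e\ge0,\ f-e\not\succeq0\}-1 .$$

The *genus* $g$ is the least integer such that every divisor of degree at least $g$ is winnable. Let $t$ be the minimum number of chips in a non-terminating chip-firing game on $G$ (see Section 2, and [DM] for recent work on this number). Then $g=m-n+1-t$. If $G$ is Eulerian, then $t=\operatorname{minfas}(G)$ [KT].

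We say that $\mathrm{RR}(K;\alpha,\beta)$ holds if
$$\deg f-\beta+1\ \le\ r(f)-r(K-f)\ \le\ \deg f-\alpha+1\qquad\text{for all } f\in\mathbb Z^V .$$
The *width* of this inequality is $\beta-\alpha$. The *defect* $\delta(G)$ is the least width of such an inequality, over all $K$. Thus $\delta(G)=0$ exactly when $G$ satisfies a Riemann–Roch formula.

### 1.2 Previous results

Put $K_G=d^+-2\cdot\mathbf 1$. Baker and Norine [BN] proved $\mathrm{RR}(K_G;g,g)$ for undirected graphs. To my knowledge, the best inequalities known for digraphs are the following two.

**Eulerian digraphs.** Hujter and Tóthmérész [HT, Theorem 4.1] proved that every Eulerian digraph satisfies
$$\mathrm{RR}\bigl(K_G;\ \operatorname{minfas}(G)-n+1,\ \ m-\operatorname{minfas}(G)-n+1\bigr). \tag{1}$$
Amini and Manjunath [AM, §6.2] had obtained a special case. It is shown in [HT] that the constants in (1) are optimal for the divisor $K_G$, and that (1) can fail for non-Eulerian digraphs.

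**Reflection invariant lattices.** Call a divisor *extremal* if it is coordinatewise maximal among the non-winnable divisors. Let $g'-1$ be the least degree of an extremal divisor; the largest degree is $g-1$. The digraph is *reflection invariant* if the image of the set of extremal divisors in $\mathbb R^V/\mathbb R\mathbf 1$ is centrally symmetric. Under this hypothesis, Amini and Manjunath [AM] proved $\mathrm{RR}(K;3g'-2g,g)$ for some $K$, and Asadi and Backman [AB] proved $\mathrm{RR}(K;g',3g-2g')$ for some $K$. Both have width $3(g-g')$.

For a general digraph I know of no earlier bound on the defect beyond the trivial $\delta(G)\le g$. The duality formulas of Folinsbee and Friedman [FF] hold in great generality, but they replace $r(K-f)$ by a different function.

### 1.3 New results

The first theorem removes the Eulerian hypothesis from (1). Fix a positive integer vector $p$ with $Lp=0$. For a linear order $\pi$ of $V$, let $B_\pi$ be the set of *backward* arcs, meaning the arcs $uv$ with $u$ later than $v$. Define
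$$\tau(G)=\min_\pi\ \sum_{v\in V}\Bigl\lceil\ \sum_{uv\in B_\pi}\frac{\gcd(p_u,p_v)}{p_v}\Bigr\rceil ,$$
where the inner sum runs over the backward arcs with head $v$, with multiplicity.

**Theorem 1.** *Every strongly connected digraph satisfies*
$$\mathrm{RR}\bigl(K_G;\ \tau(G)-n+1,\ \ m-\tau(G)-n+1\bigr).$$

If $G$ is Eulerian, we may take $p=\mathbf 1$. Then $\tau(G)=\operatorname{minfas}(G)$, and Theorem 1 is exactly (1).

The next two theorems change the canonical divisor. They are new for Eulerian digraphs as well.

**Theorem 2.** *Let $G$ be strongly connected. Let $x_0$ be a non-terminating distribution of degree $t$, and let $v$ be a vertex of out-degree $\Delta$. Then*
$$\mathrm{RR}(K;\ g,\ g+t-\Delta)\quad\text{holds for}\quad K=2(d^+-\mathbf 1)-x_0-\Delta v,$$
*and both bounds are attained. If $G$ is Eulerian and $F\subseteq E$ contains at most one arc of each directed cycle, then also $\delta(G)\le \operatorname{minfas}(G)-|F|$.*

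**Theorem 3.** *Every strongly connected digraph of genus $g\ge1$ has $\delta(G)\le\lceil 5g/8\rceil-1$. If $g=0$, then $\delta(G)=0$.*

Together these give, for every strongly connected digraph,
$$\boxed{\ \delta(G)\ \le\ \min\Bigl\{\,m-2\tau(G),\ \ t-\Delta,\ \ \tfrac58\,g\,\Bigr\}.\ }$$

For Eulerian digraphs, Theorem 2 alone gives a smaller width than (1) whenever $3\operatorname{minfas}(G)<m+\Delta$. The first two terms give $\delta(G)\le(m-2\Delta)/3$ for every Eulerian digraph, whereas the width of (1) can be $m-2$.

As an example, the digraph $G_1$ of [HT, §5.3] has $n=6$, $m=12$ and $t=4$. Inequality (1) has width 4, and Theorem 3 gives width 1. This is optimal, since [HT] show that $G_1$ has no Riemann–Roch formula.

**Theorem 4.** *If $G$ is reflection invariant, then $\mathrm{RR}(K;g',g)$ holds for some $K$.*

This divides the width in [AM] and [AB] by three. In [AM] this form is obtained only under a stronger symmetry hypothesis. The proofs of Theorems 3 and 4 apply verbatim to any full-rank sublattice of the root lattice $A_{n-1}$.

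Finally, we prove lower bounds that hold for every choice of $K$.

**Theorem 5.**

(a) *For $a\ge b\ge1$, let $T_{a,b}$ have vertex set $\mathbb Z/3$, with $a$ arcs $i\to i+1$ and $b$ arcs $i+1\to i$ for each $i$. Then $m-2t=a-b$, $t-\Delta=b$, and*
$$\delta(T_{a,b})=\min\{a-b,\ b\}.$$
*Moreover, $T_{a,b}$ is reflection invariant with $g-g'=a-b$. So the width in Theorem 4 is optimal when $a\le2b$.*

(b) *For $m\ge2t\ge2$, let $D(m,t)$ be the largest defect of an Eulerian digraph with $m$ arcs and $\operatorname{minfas}=t$. Then*
$$\min\{m-2t,\ \lfloor t/4\rfloor\}\ \le\ D(m,t)\ \le\ \min\{m-2t,\ t-1\}.$$
*Moreover, $D(m,t)=(1-o(1))\,t$ as $t\to\infty$, uniformly for $m\ge t^2$.*

(c) *For every $k\ge1$ there is a strongly connected digraph with $g=2k$ and $\delta\ge k$.*

(d) *For every $k\ge1$ there is a strongly connected digraph with $m-2\operatorname{minfas}=1$ and $\delta=k$.*

By (b), the coefficient of $t$ in Theorem 2 cannot be lowered. By (d), one cannot replace $\tau$ by $\operatorname{minfas}$ in Theorem 1, even with a different canonical divisor.

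Two constants are not determined here. The best asymptotic constant in Theorem 3 lies between $1/2$ and $5/8$. In the intermediate range of $m$, the bounds on $D(m,t)$ differ by a factor of up to about 4.

## 2. Preliminaries

In the chip-firing game, a position is a *distribution* $x\in\mathbb Z^V$. A vertex $v$ with $x(v)\ge d^+(v)$ may fire, which replaces $x$ by $x+Lv$. The distribution is *non-terminating* if the game can continue forever. Put $U=d^+-\mathbf 1$, and let $x_\pi(v)$ be the number of arcs of $B_\pi$ with head $v$.

We use the following known facts about strongly connected digraphs.

* **(F1)** The kernel of $L$ is spanned by a positive integer vector [BL]. In particular, there are finitely many divisor classes of each degree.
* **(F2)** A distribution $x$ is non-terminating if and only if $U-x\not\succeq0$ [HT, Proposition 2.14]. This gives $g=m-n+1-t$.
* **(F3)** In an infinite game every vertex fires infinitely often [BL], [HT, Lemma 2.7].
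* **(F4)** If $x$ is non-terminating, then $x\succeq x_\pi$ for some order $\pi$. If $G$ is Eulerian, every $x_\pi$ is non-terminating. See [HT, Proposition 2.11, Lemma 3.6 and Theorem 3.8]; the first statement goes back to [BL].

Define the *corank* of $f$ by
$$c(f)=\deg f-r(f).$$
The definition of rank gives $r(f)\le r(f+v)\le r(f)+1$ for each vertex $v$, and $r(f)\ge\deg f-g$. Hence
$$f\succeq f'\ \Rightarrow\ c(f)\ge c(f'),\qquad\quad f\not\succeq0\ \Rightarrow\ c(f)=\deg f+1. \tag{2}$$
Also $\min\{0,\deg f+1\}\le c(f)\le\min\{g,\deg f+1\}$ for every $f$.

For a divisor $K$, put
$$\alpha(K)=\min\{c(f):\ K-f\not\succeq0\},\qquad \beta(K)=\deg K+2-\alpha(K).$$
The minimum exists because $K-f\not\succeq0$ forces $\deg f>\deg K-g$. The next lemma is a quantitative version of the Riemann–Roch criterion of [BN, §2].

**Lemma 6.** *$\mathrm{RR}(K;\alpha,\beta)$ holds if and only if $\alpha\le\alpha(K)$ and $\beta\ge\beta(K)$. Consequently*
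$$\delta(G)=\min_K\bigl(\deg K+2-2\alpha(K)\bigr).$$
*Moreover, $\alpha(K)\le g\le\beta(K)$ for every $K$.*

*Proof.* The upper inequality in $\mathrm{RR}(K;\alpha,\beta)$ says that
$$\alpha\le c(f)+r(K-f)+1\quad\text{for all } f. \tag{3}$$
Restricting to those $f$ with $r(K-f)=-1$ shows that (3) implies $\alpha\le\alpha(K)$.

Conversely, given any $f$, choose $e\ge0$ of degree $r(K-f)+1$ with $K-f-e\not\succeq0$. Then
$$\alpha(K)\le c(f+e)\le c(f)+\deg e=c(f)+r(K-f)+1.$$
So (3) is equivalent to $\alpha\le\alpha(K)$.

Substituting $K-f$ for $f$ turns the lower inequality into (3), with $\deg K+2-\beta$ in place of $\alpha$. So the lower inequality is equivalent to $\beta\ge\beta(K)$.

Since $c\le g$, we have $\alpha(K)\le g$. If $\nu$ is non-winnable of degree $g-1$, then $\alpha(K)\le c(K-\nu)\le\deg K-g+2$. Hence $\beta(K)\ge g$. ∎

For example, if $\deg K=g-2$, then $K-f\not\succeq0$ forces $\deg f\ge-1$ and hence $c(f)\ge0$. This is the trivial bound $\delta(G)\le g$.

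## 3. Proof of Theorem 1

For an order $\pi$, define
$$z_\pi(v)=\Bigl\lceil\ \sum_{uv\in B_\pi}\frac{\gcd(p_u,p_v)}{p_v}\Bigr\rceil .$$
Each summand is at most 1, so $z_\pi\le x_\pi$.

**Lemma 7.** *The divisor $z_\pi-\mathbf 1$ is not winnable.*

*Proof.* Let $h\in\mathbb Z^V$. Among the vertices $u$ maximizing $h(u)/p_u$, let $v$ be the last in the order $\pi$. Since $Lp=0$, we have $d^+(v)=\sum_{uv\in E}p_u/p_v$. Therefore
$$-(Lh)(v)=\sum_{uv\in E}\frac{p_u h(v)-p_v h(u)}{p_v}.$$
By the choice of $v$, every numerator is nonnegative. If $uv\in B_\pi$, the numerator is positive, so it is at least $\gcd(p_u,p_v)$. The left side is an integer, and hence $-(Lh)(v)\ge z_\pi(v)$. Thus $z_\pi-\mathbf 1+Lh$ is negative at $v$. ∎

*Proof of Theorem 1.* Suppose $K_G-f\not\succeq0$. Since $K_G-f=U-(f+\mathbf 1)$, the distribution $f+\mathbf 1$ is non-terminating by (F2). By (F4) there is an order $\pi$ with
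$$f\succeq x_\pi-\mathbf 1\ge z_\pi-\mathbf 1 .$$
By (2) and Lemma 7,
$$c(f)\ge c(z_\pi-\mathbf 1)=\deg z_\pi-n+1\ge\tau(G)-n+1.$$
So $\alpha(K_G)\ge\tau(G)-n+1$. Since $\deg K_G=m-2n$, Lemma 6 completes the proof. ∎

**Example.** Suppose $G$ is *reversible*, meaning $p_u\,d(u,v)=p_v\,d(v,u)$ for all $u,v$. Then
$$d(u,v)\,\frac{\gcd(p_u,p_v)}{p_v}=\gcd\bigl(d(u,v),d(v,u)\bigr).$$
Every order therefore gives the same sum, and
$$\tau(G)=\sum_{\{u,v\}}\gcd\bigl(d(u,v),d(v,u)\bigr).$$

For instance, take any connected bidirected graph and double every arc entering one vertex of degree $d$. The result is reversible and not Eulerian. Theorem 1 gives width $d$, however large the graph is.

Every digraph on two vertices is reversible, with $\tau(G)-1=g$. By Lemma 6, both bounds of Theorem 1 are attained for these digraphs, as they are for Eulerian ones.

## 4. Proofs of Theorems 2 and 4

Call a divisor $y$ a *floor* if $x\succeq y$ for every non-terminating $x$.

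**Lemma 8.** *Let $y$ be a floor, let $x_0$ be non-terminating of degree $t$, and put $K=2U-x_0-y$. Then $\alpha(K)=g$ and $\beta(K)=g+t-\deg y$.*

*Proof.* Suppose $K-f\not\succeq0$. By (F2), $U-K+f$ is non-terminating, so $U-K+f\succeq y$. Equivalently, $f\succeq U-x_0$. The divisor $U-x_0$ is non-winnable of degree $g-1$, so $c(f)\ge g$ by (2). Hence $\alpha(K)=g$.

Since $\deg U=g+t-1$, we have $\deg K=2g-2+t-\deg y$. This gives the value of $\beta(K)$. ∎

*Proof of Theorem 2.* Let $x$ be non-terminating. By (F3), we can play until every vertex has fired and $v$ is about to fire again. A vertex that has fired never becomes negative afterwards. At that moment the distribution is therefore at least $\Delta v$. So $\Delta v$ is a floor, and Lemmas 6 and 8 give the first assertion.

Now let $G$ be Eulerian, and let $F$ contain at most one arc of each directed cycle. Let $y$ be the in-degree vector of $F$, so that $\deg y=|F|$. We show that $y$ is a floor.

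Fix an order $\pi$. Give the arcs the lengths $\lambda=\chi_{B_\pi}-\chi_F$, where $\chi$ denotes an indicator function. Every directed cycle has a backward arc, so no directed cycle has negative length. Shortest-path distances from a fixed vertex give $h\in\mathbb Z^V$ with
$$\lambda(uw)+h(u)-h(w)\ge0\quad\text{for every arc } uw.$$
Sum this over the arcs entering $w$. There are $d^+(w)$ of them, so we obtain $x_\pi-y+Lh\ge0$. By (F4), $y$ is a floor, and Lemma 8 applies. ∎

A digraph is *weightable* if some arc set $F$ contains exactly one arc of each directed cycle. Berger, Carter and Seymour [BCS] describe all such digraphs. They include the plane digraphs in which every arc moves clockwise around the origin. Such an $F$ is a feedback arc set, so $\operatorname{minfas}(G)\le|F|$, and Theorem 2 yields an exact formula.

**Corollary 9.** *Every weightable Eulerian digraph satisfies a Riemann–Roch formula.*

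This covers the directed cycles and the digraph $G_2$, which are the non-bidirected Eulerian examples with such a formula in [HT, §5.3].

*Proof of Theorem 4.* By reflection invariance, each extremal divisor $\nu$ has an extremal partner $\bar\nu$ such that all the sums $\nu+\bar\nu$ lie on one line parallel to $\mathbf 1$. These sums are integral, so they lie in one coset $K_0+\mathbb Z\mathbf 1$.

Choose $i\in\mathbb Z$ and $X\subseteq V$ so that
$$K=K_0+i\mathbf 1+\sum_{v\in X}v$$
has degree $g+g'-2$. Then $K$ is coordinatewise comparable with every element of $K_0+\mathbb Z\mathbf 1$.

Suppose $K-f\not\succeq0$, and choose an extremal $\nu\ge K-f$. By (2), $c(f)\ge c(K-\nu)$. There are two cases.

* If $K-\nu\le\bar\nu$, then $K-\nu$ is not winnable. So $c(K-\nu)=\deg K-\deg\nu+1\ge g'$.
* If $K-\nu\ge\bar\nu$, then $c(K-\nu)\ge c(\bar\nu)=\deg\bar\nu+1\ge g'$.

Thus $\alpha(K)\ge g'$ and $\beta(K)\le g$. Apply Lemma 6. ∎

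## 5. Proof of Theorem 3

For $j\ge0$, let $S(j)$ be the least $s$ such that some divisor of degree $j+s$ has rank at least $j$. Clearly $S(0)=0$ and $0\le S(j)\le g$. We use three further properties.

* $S$ is nondecreasing, because removing a chip lowers the rank by at most 1.
* $S(2j)\le2S(j)$, because $r(f)\ge j$ implies $r(2f)\ge2j$.
* $S(r(f))\le c(f)$ for every winnable $f$, by definition.

The first step is Clifford's inequality. For undirected graphs it is deduced from Riemann–Roch [BN]. Here we prove it by counting, using the standard fact that iterated sumsets grow until they fill the group.

**Lemma 10.** *$S(j)\ge\min\{j,g\}$ for all $j\ge0$.*

*Proof.* Let $W_i$ be the finite set of classes of effective divisors of degree $i$. For every vertex $v$ we have $W_i+v\subseteq W_{i+1}$, so $|W_i|\le|W_{i+1}|$.

If equality holds, then $W_i+u=W_i+v$ for all vertices $u,v$. In that case $W_i$ is invariant under all translations of degree zero. It then contains every class of degree $i$, so $i\ge g$. Hence $|W_i|<|W_{i+1}|$ for $0\le i<g$.

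Take $f$ of degree $j+S(j)$ and rank at least $j$. The map $e\mapsto f-e$ injects $W_j$ into $W_{S(j)}$. This is impossible if $S(j)<\min\{j,g\}$. ∎

**Lemma 11.** *If $M\ge0$, $j\ge1$ and $S(j)>M$, then*
$$\delta(G)\le\max\{g-1,\ S(M)+j-1\}-M .$$

*Proof.* Choose $K_0$ of degree $M+S(M)$ and rank at least $M$. Put $K=K_0+e$, where $e$ is effective and chosen so that
$$\deg K=M+\max\{g-1,\ S(M)+j-1\}.$$
Then $\deg e\ge j-1$. By Lemma 6 it suffices to prove $\alpha(K)\ge M+1$. So let $c(f)\le M$; we must show that $K-f$ is winnable.

If $f$ is not winnable, then $\deg f\le M-1$. Hence $\deg(K-f)\ge g$, and $K-f$ is winnable.

If $f$ is winnable, then $S(r(f))\le M<S(j)$, so $r(f)\le j-1$. Choose $e'$ of degree $r(f)$ with $0\le e'\le e$. Then $f-e'\sim e''$ for some effective $e''$ of degree $c(f)\le M$. Since $r(K_0)\ge M$,
$$K-f\sim(K_0-e'')+(e-e')\succeq0.\qquad∎$$

*Proof of Theorem 3.* The case $g=0$ follows from $\delta(G)\le g$. Let $g\ge1$ and $k=\lfloor3g/8\rfloor$, so that $g-k=\lceil5g/8\rceil$. Suppose for a contradiction that $\delta(G)\ge g-k$. Then Lemma 11, together with $S(0)=0$, gives the implication
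$$M\ge k\ \text{ and }\ 0\le j\le M+g-k-S(M)\quad\Longrightarrow\quad S(j)\le M. \tag{4}$$

Put $M_1=\max\{k,\,4k-g\}$. From $8k\le3g$ we get $M_1\le2g-4k$ and $M_1+k<g$. We apply (4) four times.

1. Take $(M,j)=(2k,k)$. Since $S(2k)\le g$, we obtain $S(k)\le2k$.
2. Take $(M,j)=(k,g-2k)$. By step 1, we obtain $S(g-2k)\le k$. Therefore $S(M_1)\le S(2g-4k)\le2k$.
3. Take $(M,j)=(M_1,k)$. This is allowed by step 2, since $k\le M_1+g-3k$. We obtain $S(k)\le M_1$.
4. Take $(M,j)=(k,k+1)$. This is allowed by step 3, since $k+1\le g-M_1$. We obtain $S(k+1)\le k$.

Since $k<g$, the last inequality contradicts Lemma 10. ∎

## 6. Proof of Theorem 5

Write $|f|_1=\sum_v|f(v)|$ and $\|f\|=\min_{f'\sim f}|f'|_1$. The function $\|\cdot\|$ is symmetric, satisfies the triangle inequality, and obeys $\|f\|\ge|\deg f|$. The next lemma eliminates the unknown canonical divisor.

**Lemma 12.** *Let $G$ be Eulerian, let $\delta=\delta(G)$, and let $\mathcal X$ be the set of all the distributions $x_\pi$. There is a map $x\mapsto x^*$ from $\mathcal X$ to itself such that, for all $x,y\in\mathcal X$,*
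$$\deg x^*-\deg x\le\delta, \tag{5}$$
$$\|x+x^*-y-y^*\|+\deg(x^*+y^*-x-y)\le2\delta. \tag{6}$$

*Proof.* Choose $K$ with $\deg K+2-2\alpha(K)=\delta$, and put $C=2U-K$. For $x\in\mathcal X$, let $f=K-U+x$. Then $K-f=U-x$ is not winnable, so $c(f)\ge\alpha(K)$.

Choose $e\ge0$ of degree $r(f)+1$ with $f-e\not\succeq0$. By (F2), the distribution $U-f+e=C-x+e$ is non-terminating. By (F4), $C-x+e\sim x^*+e'$ for some $x^*\in\mathcal X$ and $e'\ge0$. Using $\deg C-2\deg x=\deg K-2\deg f$, we get
$$\begin{aligned}\|C-x-x^*\|+\deg x^*-\deg x&\le\deg e+\deg e'+\deg x^*-\deg x\\&=2\deg e+\deg C-2\deg x\\&=\deg K+2-2c(f)\ \le\ \delta .\end{aligned}$$
This implies (5). Adding it to the same inequality for $y$ and using the triangle inequality gives (6). ∎

### 6.1 Part (a)

In an Eulerian digraph, moving the first vertex $v$ of $\pi$ to the end changes $x_\pi$ by $Lv$. So in $T_{a,b}$ every $x_\pi$ is equivalent to one of
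$$x=(a+b,\ b,\ 0),\qquad y=(a+b,\ 0,\ a).$$
These come from the orders $1,2,3$ and $1,3,2$. Thus $t=a+2b$, $m=3(a+b)$ and $\Delta=a+b$. Theorems 1 and 2 give $\delta\le\min\{a-b,b\}$.

For $h\in\mathbb Z^3$, put $k_1=h_3-h_1$, $k_2=h_1-h_2$ and $k_3=h_2-h_3+1$. The $i$-th entry of $y-x+Lh$ is $ak_i-bk_{i+1}$, with indices modulo 3. Since $k_1+k_2+k_3=1$, some $i$ has $k_i\le0$ and $k_{i+1}\ge1$. That entry is at most $-b$. Hence
$$y\not\succeq x\qquad\text{and}\qquad\|y-x\|\ge(a-b)+2b. \tag{7}$$

Now apply Lemma 12. There are three cases.

* If $x^*\sim y$, then (5) gives $\delta\ge a-b$.
* If $x^*\sim x$ and $y^*\sim y$, then (6) gives $2\delta\ge\|2x-2y\|\ge2(a-b)$.
* If $x^*\sim y^*\sim x$, then (6) and (7) give $2\delta\ge\|x-y\|-(a-b)\ge2b$.

So $\delta=\min\{a-b,b\}$.

By (F2), (F4) and (7), the extremal divisors are exactly those equivalent to $U-x$ or $U-y$. The reflection $\nu\mapsto2U-x-y-\nu$ exchanges these two classes. Hence $T_{a,b}$ is reflection invariant, with $g-g'=a-b$. ∎

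### 6.2 Part (b)

The upper bound follows from Theorems 1 and 2.

Ranks, and therefore the defect, depend only on the graded group $\mathbb Z^V/L\mathbb Z^V$ and on the set of classes of vertices. Each of the following operations on an Eulerian digraph adds a vertex of out-degree one. That vertex is equivalent to its out-neighbour, and after identifying the two we recover the old relations. So neither operation changes the defect.

* Subdividing an arc changes $(m,t)$ to $(m+1,t)$.
* Attaching a pendant 2-cycle changes $(m,t)$ to $(m+2,t+1)$.

Let $k=\min\{m-2t,\lfloor t/4\rfloor\}$; we may assume $k\ge1$. The digraph $T_{2k,k}$ has $9k$ arcs, $\operatorname{minfas}=4k$ and defect $k$. Attach $t-4k$ pendant 2-cycles and make $m-2t-k$ subdivisions. This proves $D(m,t)\ge k$.

It remains to prove the asymptotic statement.

**The construction.** Fix an integer $A\ge2$ and let $q\to\infty$. Implied constants below depend only on $A$. Put
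$$N=A^2q+1,\qquad a=Aq .$$
Let $G_q$ have vertex set $\mathbb Z/N$. For each $v$ it has $a$ *heavy* arcs $v-1\to v$ and one *light* arc $v+q\to v$. It is Eulerian and strongly connected. Write $\delta=\delta(G_q)$ and $t_q=\operatorname{minfas}(G_q)$.

Each $w=x_\pi$ has the form $w=a\xi_w+\eta_w$. Here $\xi_w$ and $\eta_w$ are 0–1 vectors marking the heads of the backward heavy arcs and the backward light arcs. Put $i_w=\deg\xi_w$ and $\ell_w=\deg\eta_w$.

The heavy Hamiltonian cycle has a backward arc, so $i_w\ge1$. Each cycle $v\to v+1\to\dots\to v+q\to v$ also has a backward arc. Summing over $v$ gives
$$q\,i_w+\ell_w\ge N. \tag{8}$$
It follows that $\deg w\ge N+(a-q)i_w\ge N+a-q$.

Let $x$ come from the order $0,1,\dots,N-1$. Then $i_x=1$ and $\ell_x=N-q$. So
$$t_q=\deg x=N+(A-1)q .$$
Let $y$ come from the order that puts $v$ in position $A^2v \bmod N$. Modulo $N$, light arcs advance this position by 1 and heavy arcs advance it by $A^2$. Hence $\ell_y=1$ and $i_y=A^2$.

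Take $x^*$ and $y^*$ from Lemma 12. Write $u=x+x^*-y-y^*=a\xi+\eta$, where
$$\xi=\xi_x+\xi_{x^*}-\xi_y-\xi_{y^*},\qquad \eta=\eta_x+\eta_{x^*}-\eta_y-\eta_{y^*}.$$

**Claim.** $\|u\|\ge\deg\eta-a\deg\xi-O(1)$.

*Proof of the claim.* By Theorem 2, $\delta\le t_q=O(q)$. By (5), the four nonnegative vectors $x,x^*,y,y^*$ have degree $O(q)$. Hence $|u|_1=O(q)$.

Choose $h\in\mathbb Z^V$ with $|u+Lh|_1=\|u\|$. Since $L\mathbf 1=0$, we may assume $\min h=0$. We have $|Lh|_1\le2|u|_1=O(q)$. From
$$(Lh)(v)=a\,h(v-1)+h(v+q)-(a+1)h(v)$$
and $h\ge0$, we get
$$h(v-1)\le(1+1/a)\,h(v)+|(Lh)(v)|/a .$$
Iterate this around the heavy cycle, starting from a zero of $h$. Since $N/a\le A+1$, we obtain
$$\max h\le(1+1/a)^N\,|Lh|_1/a=O(1).$$

Now $u+Lh=a\xi'+\eta'$, where
$$\xi'(v)=\xi(v)+h(v-1)-h(v),\qquad \eta'(v)=\eta(v)+h(v+q)-h(v).$$
These vectors satisfy $\deg\xi'=\deg\xi$, $\deg\eta'=\deg\eta$ and $\max_v|\eta'(v)|=O(1)$. Moreover,
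$$a|\xi'|_1\le\|u\|+|\eta'|_1=O(q).$$
So the integer vector $\xi'$ has only $O(1)$ nonzero entries.

The inequality $|a\xi'(v)+\eta'(v)|\ge\eta'(v)-a\xi'(v)$ holds wherever $\xi'(v)=0$. At each of the other $O(1)$ vertices it fails by at most $2|\eta'(v)|=O(1)$. Summing over $v$ proves the claim. ∎

**Conclusion.** Substitute the claim into (6) and cancel terms. This gives
$$2\delta\ge2(\ell_{x^*}-\ell_y)+2a(i_{y^*}-i_x)-O(1).$$
Since $\ell_y=i_x=1$ and $i_{y^*}\ge1$, we get $\ell_{x^*}\le\delta+O(1)$. By (5) and (8),
$$t_q+\delta\ \ge\ Aq\,i_{x^*}+\ell_{x^*}\ \ge\ AN-(A-1)\ell_{x^*}\ \ge\ AN-(A-1)\delta-O(1).$$
Thus $\delta\ge N-t_q/A-O(1)$. Since $N\ge(1-1/A)t_q$,
$$\delta(G_q)\ge(1-2/A)\,t_q-O(1).$$

Given a large $t$, take the largest $q$ with $t_q\le t$. Then $t-t_q=O(1)$. Attach $t-t_q$ pendant 2-cycles to $G_q$. The result has $N(a+1)+O(1)\le t^2$ arcs, so subdivisions reach any $m\ge t^2$. Hence $D(m,t)\ge(1-2/A)t-O(1)$ for all $m\ge t^2$. As $A$ is arbitrary, part (b) follows. ∎

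### 6.3 Part (c)

Take the directed cycle $v_1\to v_2\to v_3\to v_4\to v_1$ with arc multiplicities $a,b,a,b$, where $a=2k+1$ and $b=k+1$. The divisors
$$X=v_2-v_1,\qquad Y=v_4-v_1,\qquad Z=v_1-v_2+v_3-v_4$$
form a basis of the divisors of degree zero. The lattice $L\mathbb Z^V$ is generated by $aX$, $bY$, $aZ$ and $bZ$. Since $\gcd(a,b)=1$, it is generated by $aX$, $bY$ and $Z$.

So each class has a unique representative $dv_1+iX+jY$ with $0\le i\le2k$ and $0\le j\le k$. The four vertices correspond to $d=1$ and $(i,j)\in\{0,1\}^2$. A class is therefore winnable exactly when $d\ge\max\{i,j\}$. In particular, $g=2k$.

Let $K$ be any divisor. If $\alpha(K)\le k$, then $\beta(K)-\alpha(K)\ge g-k=k$ by Lemma 6.

Otherwise put $M=\alpha(K)-1\ge k$, and let $f_j=2Mv_1+MX+jY$ for $j\in\mathbb Z$. An effective divisor $e$ of degree $M$ is equivalent to $Mv_1+i'X+j'Y$ with $0\le i',j'\le M$. Then
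$$f_j-e\sim Mv_1+(M-i')X+(j-j')Y,$$
which is winnable because $M\ge k$. So $c(f_j)\le M<\alpha(K)$, and therefore $K-f_j$ is winnable for every $j$.

Choose $j$ so that the $Y$-coordinate of the class of $K-f_j$ is $k$. Then $\deg(K-f_j)\ge k$, and so
$$\beta(K)-\alpha(K)=\deg K-2M\ge k.\qquad∎$$

### 6.4 Part (d)

Take the undirected multigraph on $v_0,v_1,v_2,v_3$ with the following multiplicities.

| edge | $v_1v_2$ | $v_1v_3$ | $v_0v_2$ | $v_0v_3$ | $v_2v_3$ |
|---|---|---|---|---|---|
| multiplicity | $2k$ | $k$ | $k$ | $4k$ | $6k$ |

Replace each edge by two opposite arcs, and add a single arc $v_0\to v_1$. The resulting digraph $H$ has $m=28k+1$ and $\operatorname{minfas}(H)=14k$.

We have $L\mathbf 1=v_1-v_0$, so $v_0\sim v_1$. Identify these two vertices, and write divisors of degree zero in the basis $v_2-v_1,\ v_3-v_1$. Firing $v_1$, $v_0$ and $v_2$ gives the relations
$$k(2,1),\qquad k(1,4),\qquad k(-9,6).$$
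Firing $v_3$ gives minus their sum.

In the same basis, the lattice of $T_{2k,k}$ is generated by $k(2,1)$ and $k(-3,2)$. The two lattices coincide, because $(1,4)=2(2,1)+(-3,2)$ and $(-9,6)=3(-3,2)$. Thus $H$ and $T_{2k,k}$ have the same graded class group and the same vertex classes. By part (a), $\delta(H)=k$. ∎
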